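\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of convergence for the ``exterior approach''\\ applied to the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ``exterior approach'' of Bourgeois and Dard\'e recovers an obstacle in a heat conductor as the limit of a decreasing sequence of open sets. We give a short proof of their convergence theorem. A time integral turns the temperature into a subharmonic function, and one test function shows that the sequence cannot stop before it reaches the obstacle. The original statement assumes that certain Poisson problems depend continuously on the domain. The proof does not need this assumption, which turns out to hold automatically.
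\end{abstract}

\section{Introduction}
The subject of this note is the identification of an obstacle $O$, held at zero temperature inside a body $D$, from the temperature and the heat flux measured on a part of $\partial D$. The ``exterior approach'' starts from an open set $O_0$ which contains $O$ and shrinks it step by step. A quasi-reversibility method approximates the temperature outside the current set $O_n$, and the sign of the solution to a Poisson problem in $O_n$ then defines $O_{n+1}$. Bourgeois and Dard\'e introduced this method for the Laplace equation in \cite{bd1}, and adapted it to the Stokes system in \cite{bd2} and to the heat equation in \cite{bd3}. It has also been applied to the wave equation \cite{bpd}.

The method is justified in \cite{bd3} by a convergence theorem (theorem 4.2 of the arXiv version). If the exact temperature $u$ is used, and if the Poisson solutions in $O_n$ converge to the Poisson solution in the limit set $O_\infty$, then $O_\infty=O$. For the proof, the reader of \cite{bd3} is referred to the elliptic case \cite[theorem 2.5]{bd1}, which is the closest earlier work. We outline that argument from memory. The convergence assumption gives a bound of $|u|$ by a function of $H^1_0(O_\infty)$. From this bound one derives a homogeneous Dirichlet condition for $u$ in the set $O_\infty\setminus\overline O$, which has no known regularity. Uniqueness for the Dirichlet problem in that set and unique continuation end the proof. For the heat equation, this route also requires an energy identity in the irregular set, for a solution whose initial value is only a weak trace.

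The proof given here needs no limit Poisson problem, no boundary value problem in $O_\infty\setminus\overline O$ and no parabolic energy identity. We build a smooth subharmonic function $W$ from $u$ and test the inequality $\Delta W\geq0$ with a single function. This bounds the energy of $W$ in $O_{n+1}\setminus\overline O$ in terms of its energy in the layer $O_n\setminus O_{n+1}$. The layers are disjoint, so the bound tends to zero. The convergence assumption is never used; to our knowledge it had not been removed before.

Two elementary observations on the sets $O_n$, gathered in (\ref{basic}) below, and the final appeal to unique continuation come from \cite{bd1,bd3}. The other ingredients are classical as well. Convex functions of caloric functions are subcaloric. Integration in time as a way to reach an elliptic inequality recalls Duvaut's treatment of the Stefan problem \cite{duvaut}. Truncated test functions go back to Stampacchia, and the comparison of an interior energy with the energy in a layer is in the spirit of Widman's hole-filling \cite{widman}.

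Section 2 states the problem and the theorem, and lists the textbook facts that we use. Section 3 contains the proof, followed by a corollary on the discarded assumption. Section 4 offers some closing comments.

\section{The statement of the inverse problem and the convergence theorem}
\subsection{Statement of the problem}
The setting is that of \cite{bd3}. The sets $D,O\subset\mathbb R^d$, $d\geq2$, are open, bounded and Lipschitz, with $\overline O\subset D$, and $\Omega=D\setminus\overline O$ is connected. We fix $T>0$ and a non empty open part $\Gamma$ of $\partial D$. The temperature $u\in L^2(0,T;H^1(\Omega))$ satisfies
\begin{equation}\label{obstacle}
\left\{
\begin{array}{cll}
\partial_tu-\Delta u=0 & \text{in} & \Omega\times(0,T)\\
u=g_0,\quad \partial_\nu u=g_1 & \text{on} & \Gamma\times(0,T)\\
u=0 & \text{on} & \partial O\times(0,T)\\
u=0 & \text{on} & \Omega\times\{0\},
\end{array}
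\right.
\end{equation}
with Cauchy data $(g_0,g_1)\neq0$. The initial condition means that the normal trace of the divergence free field $(\nabla u,-u)$ vanishes on $\Omega\times\{0\}$. By Green's formula, we therefore have
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega(-u\,\partial_t\mu+\nabla u\cdot\nabla\mu)\,dxdt=0,
\quad\forall\mu\in C_0^\infty(\Omega\times(-\infty,T)).
\end{equation}

\subsection{The ``exterior approach''}
Let $V\in H^1(D)$ and $f\in H^{-1}(D)$ be such that
\begin{equation}\label{V}
V(x)=\|u(x,\cdot)\|_{L^2(0,T)}\ \text{ in }\Omega,\qquad V\leq0\ \text{ in }O,\qquad g:=f-\Delta V\geq0 .
\end{equation}
The last inequality means that $\langle g,\psi\rangle\geq0$ for all non negative $\psi\in H^1_0(D)$. We equip $H^1_0(D)$ with the norm $\|\nabla\cdot\|_{L^2(D)}$ and $H^{-1}(D)$ with the dual norm. For an open set $\omega\subset D$, we write $v_{g,\omega}$ for the solution in $H^1_0(\omega)$ of $\Delta v=g$, extended by zero to $D$. Starting from an open set $O_0$ with $O\subset O_0\Subset D$, the method defines
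\begin{equation}\label{recurrence}
\phi_n=V+v_{g,O_n},\qquad O_{n+1}=O_n\setminus{\rm supp}(\max(\phi_n,0)).
\end{equation}
In other words, $O_{n+1}$ is the largest open subset of $O_n$ in which $\phi_n\leq0$ almost everywhere.

The Hausdorff distance between two open subsets of $D$ is the Hausdorff distance between their complements in $\overline D$ (see \cite[chapter 2]{hp}). The compact sets $\overline D\setminus O_n$ increase, hence converge to the closure of their union. Thus $O_n$ converges to
\[
O_\infty={\rm int}\Big(\bigcap_nO_n\Big).
\]

\begin{theorem}\label{main}
Let $u$ satisfy (\ref{obstacle}) with $(g_0,g_1)\neq0$, and let $V$ and $f$ satisfy (\ref{V}). For every open set $O_0$ with $O\subset O_0\Subset D$, the sequence (\ref{recurrence}) converges to $O$ for the Hausdorff distance of open sets, that is $O_\infty=O$.
\end{theorem}

\begin{remark}
This is the theorem of \cite{bd3} without its assumption that $v_{g,O_n}\to v_{g,O_\infty}$ in $H^1_0(D)$. The condition $(g_0,g_1)\neq0$ is stated in the uniqueness theorem of \cite{bd3} and left implicit in the convergence theorem. It is necessary: if $u=0$, then $V\leq0$ in $D$ and $O_n=O_0$ for all $n$.
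\end{remark}

\subsection{Some classical results}
The proof relies on the following textbook facts.
\begin{enumerate}
\item[(A)] A distribution which solves the heat equation in an open subset of $\mathbb R^{d+1}$ is of class $C^\infty$ \cite[theorems 3.3.3 and 4.4.1]{hormander}. It is real analytic in $x$ for each fixed $t$ \cite[section 2.3.3]{evans}.
\item[(B)] If $a,b\in H^1(\omega)$, then $\nabla a=\nabla b$ a.e.\ on $\{a=b\}$. Moreover $\min(a,b)\in H^1(\omega)$, so that $|\nabla\min(a,b)|\leq|\nabla a|+|\nabla b|$ a.e.\ \cite[section 7.4]{gt}.
\end{enumerate}
We also use the chain rule in $H^1$, the usual properties of traces on a Lipschitz boundary, and the density of non negative test functions among the non negative functions of $H^1_0$.

\section{Convergence of the ``exterior approach''}
\subsection{A subharmonic function}
The heat equation enters the proof only through the following lemma.

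\begin{lemma}\label{sub}
There exists $W\in H^1(\Omega)\cap C^\infty(\Omega)$, with zero trace on $\partial O$, such that $0\leq W\leq V$ and $\Delta W\geq0$ in $\Omega$, and such that $\Delta W$ does not vanish identically in any ball of $\Omega$.
\end{lemma}

\begin{proof}
By (\ref{weak}), the extension of $u$ by zero for $t<0$ solves the heat equation in $\Omega\times(-\infty,T)$. By (A), $u$ is then smooth in $\Omega\times[0,T)$ and $u(\cdot,0)=0$. Since the data are not zero, there is $\tau\in(0,T)$ such that $u(\cdot,\tau)\not\equiv0$. We set
\[
F(s)=\sqrt{1+s^2}-1,\qquad W(x)=\frac1{\sqrt T}\int_0^\tau F(u(x,t))\,dt .
\]
The function $W$ is smooth in $\Omega$. From $0\leq F(s)\leq|s|$ and the Cauchy--Schwarz inequality we get $0\leq W\leq V$. Since $F(0)=0$ and $|F'|\leq1$, the function $F(u)$ belongs to $L^2(0,T;H^1(\Omega))$ and has zero trace on $\partial O\times(0,T)$. Hence $W\in H^1(\Omega)$, with zero trace on $\partial O$.

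By convexity of $F$, we have $\Delta F(u)=F'(u)\Delta u+F''(u)|\nabla u|^2\geq\partial_tF(u)$. Integration over $(0,\tau)$ gives
\begin{equation}\label{lap}
\sqrt T\,\Delta W\geq F(u(\cdot,\tau))\geq0\quad\text{in }\Omega .
\end{equation}
Finally, $F$ vanishes only at $0$, and the non zero analytic function $u(\cdot,\tau)$ cannot vanish identically in a ball of the connected set $\Omega$.
\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of theorem \ref{main}]
The function $w_n=-v_{g,O_n}\in H^1_0(O_n)$ satisfies
\begin{equation}\label{poisson}
\int_D\nabla w_n\cdot\nabla\psi\,dx=\langle g,\psi\rangle,\quad\forall\psi\in H^1_0(O_n).
\end{equation}
The choice $\psi=w_n$ gives $\|\nabla w_n\|_{L^2(D)}\leq\|g\|_{H^{-1}(D)}$. The choice $\psi=\max(-w_n,0)$ gives $w_n\geq0$, because $g\geq0$. In particular $\phi_n=V-w_n\leq0$ a.e.\ in $O$. By induction and by the definition of $O_{n+1}$, we obtain for all $n$
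\begin{equation}\label{basic}
O\subset O_n,\qquad V\leq w_n\ \text{ a.e.\ in }O_{n+1}.
\end{equation}

Now take $W$ from lemma \ref{sub}, and set $R_n=O_n\cap\Omega$ and
\[
z_n=\min(W,w_n)\quad\text{in }\Omega .
\]
We have $z_n=0$ a.e.\ in $\Omega\setminus R_n$, and (\ref{basic}) gives $z_n=W$ a.e.\ in $R_{n+1}$. By (B),
\[
\|\nabla z_n\|_{L^2(\Omega)}\leq C:=\|\nabla W\|_{L^2(\Omega)}+\|g\|_{H^{-1}(D)} .
\]
The function $z_n$ vanishes near $\partial D$, and it has zero trace on $\partial O$ because $0\leq z_n\leq W$. It is therefore a non negative element of $H^1_0(\Omega)$, and $\Delta W\geq0$ yields
\[
0\geq\int_\Omega\nabla W\cdot\nabla z_n\,dx
=\int_{R_{n+1}}|\nabla W|^2\,dx+\int_{R_n\setminus R_{n+1}}\nabla W\cdot\nabla z_n\,dx .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{key}
\int_{R_{n+1}}|\nabla W|^2\,dx\leq C\left(\int_{R_n\setminus R_{n+1}}|\nabla W|^2\,dx\right)^{1/2}.
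\end{equation}
The sets $R_n\setminus R_{n+1}$ are pairwise disjoint and $|\nabla W|^2$ is integrable, so the right-hand side tends to $0$. Hence
\begin{equation}\label{zero}
\nabla W=0\quad\text{a.e.\ in }R:=\bigcap_nR_n .
\end{equation}
By lemma \ref{sub}, the set $R$ contains no ball, so its open subset $O_\infty\cap\Omega$ is empty. Together with (\ref{basic}), this gives $O\subset O_\infty\subset\overline O$. Since $O_\infty$ is open and the Lipschitz set $O$ is the interior of its closure, $O_\infty=O$.
\end{proof}

\subsection{Convergence of the Poisson solutions}
The proof of theorem \ref{main} is complete. As a complement, we show that the assumption made in \cite{bd3} is always satisfied. We denote the Lebesgue measure by $|\cdot|$.

\begin{corollary}
In the setting of theorem \ref{main}, we have $|O_n\setminus O|\to0$ and $v_{g,O_n}\to v_{g,O}$ in $H^1_0(D)$.
\end{corollary}

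\begin{proof}
By (\ref{zero}) and by (B), applied locally to each $\partial_iW$, we have $\Delta W=0$ a.e.\ in $R$. Then (\ref{lap}) gives $u(\cdot,\tau)=0$ a.e.\ in $R$. The zero set of a non zero analytic function in a connected open set is negligible, so $|R|=0$. Since $|\partial O|=0$, we obtain $|O_n\setminus O|=|R_n|\to0$.

For $m\geq n$, the function $w_m$ is an admissible test function in (\ref{poisson}) for both indices $n$ and $m$. It follows that
\[
\|\nabla(w_n-w_m)\|_{L^2(D)}^2=\|\nabla w_n\|_{L^2(D)}^2-\|\nabla w_m\|_{L^2(D)}^2 .
\]
The norms $\|\nabla w_n\|_{L^2(D)}$ are thus non increasing, and $(w_n)$ is a Cauchy sequence in $H^1_0(D)$. Its limit $w$ vanishes a.e.\ outside the Lipschitz set $O$, hence belongs to $H^1_0(O)$. Passing to the limit in (\ref{poisson}) for $\psi\in H^1_0(O)$ gives $w=-v_{g,O}$.
\end{proof}

\section{Conclusion and perspectives}
The level set iteration converges to the obstacle for every admissible choice of $V$, $f$ and $O_0$, with no condition on the geometry of the sets $O_n$. All that is needed from the temperature is a subharmonic minorant of $V$ with the properties of lemma \ref{sub}. The same proof therefore covers the Laplace equation with $V=|u|$ in $\Omega$, where $u\in H^1(\Omega)$ is harmonic, not identically zero, and vanishes on $\partial O$. One takes $W=F(u)$, for which $\Delta W=F''(u)|\nabla u|^2$.

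Like the theorem of \cite{bd3}, our result concerns the iteration driven by the exact temperature. It does not address the coupling with quasi-reversibility approximations computed from noisy data. The estimate (\ref{key}), which holds at each finite step, might be a useful starting point for that question.

\begin{thebibliography}{99}
\bibitem{bd1} {\sc L. Bourgeois and J. Dard\'e}, {\em A quasi-reversibility approach to solve the inverse obstacle problem}, Inverse Probl. Imaging, 4 (2010), pp.~351--377.

\bibitem{bd2} {\sc L. Bourgeois and J. Dard\'e}, {\em The ``exterior approach'' to solve the inverse obstacle problem for the Stokes system}, Inverse Probl. Imaging, 8 (2014), pp.~23--51.

\bibitem{bd3} {\sc L. Bourgeois and J. Dard\'e}, {\em The ``exterior approach'' applied to the inverse obstacle problem for the heat equation}, SIAM J. Numer. Anal., 55 (2017), pp.~1820--1842; arXiv:1609.05682.

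\bibitem{bpd} {\sc L. Bourgeois, D. Ponomarev and J. Dard\'e}, {\em An inverse obstacle problem for the wave equation in a finite time domain}, Inverse Probl. Imaging, 13 (2019), pp.~377--400.

\bibitem{duvaut} {\sc G. Duvaut}, {\em R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e)}, C. R. Acad. Sci. Paris S\'er. A, 276 (1973), pp.~1461--1463.

\bibitem{evans} {\sc L. C. Evans}, {\em Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{gt} {\sc D. Gilbarg and N. S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{hp} {\sc A. Henrot and M. Pierre}, {\em Variation et optimisation de formes}, Springer, 2005.

\bibitem{hormander} {\sc L. H\"ormander}, {\em The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{widman} {\sc K.-O. Widman}, {\em H\"older continuity of solutions of elliptic systems}, Manuscripta Math., 5 (1971), pp.~299--308.
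\end{thebibliography}
\end{document}
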